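# A one-barrier proof of Panzo's spectral bound for the stable torsion function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D\subset\mathbb R^d$ be a convex domain, let $\tau$ be the Brownian exit time from $D$, and suppose that $m=\sup_x\mathbb E_x\tau$ is finite. We show that $h=(\mathbb E_x[\tau^s]+m^s)\mathbf 1_D$ satisfies $(-\Delta)^sh\ge\Gamma(1+s)$ in $D$. This gives a short proof of Panzo's spectral bound for the torsion function of symmetric stable processes, with the same constant, for bounded and unbounded domains at once. Changing one parameter in $h$ gives a constant that becomes sharp in the Brownian limit, which answers a question of Panzo.

## 1. Introduction

Let $0<\alpha\le2$ and $s=\alpha/2$. Let $X$ be the symmetric $\alpha$-stable process in $\mathbb R^d$, normalized by $\mathbb E_0e^{i\xi\cdot X_t}=e^{-t|\xi|^{2s}}$. Let $W$ be Brownian motion with generator $\Delta$ and semigroup $P_t$. For a domain $D$, write $\sigma$ and $\tau$ for the first exit times of $X$ and $W$ from $D$. The torsion functions are
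$$u_D^X(x)=\mathbb E_x\sigma,\qquad u_D^W(x)=\mathbb E_x\tau .$$
With the unitary Fourier transform, put
$$\mathcal E_s(\varphi)=\int|\xi|^{2s}|\hat\varphi(\xi)|^2\,d\xi,\qquad \lambda_D^X=\inf\{\mathcal E_s(\varphi):\varphi\in C_c^\infty(D),\ \|\varphi\|_2=1\}.$$
Define $\lambda_D^W$ in the same way with $s=1$. These numbers are also the exponential decay rates of the survival probabilities [10, Theorem 1.1], but we use only the variational definition. Finally, let
$$C_d=\sup\{\lambda_D^W\|u_D^W\|_\infty : D\subset\mathbb R^d\text{ a convex domain with }\lambda_D^W>0\}.$$

**Theorem 1** (Panzo [12, Theorem 2.1]). *For every convex domain $D\subset\mathbb R^d$ and every $0<\alpha\le 2$, with $1/0=\infty$,*
$$\frac1{\lambda_D^X}\le\|u_D^X\|_\infty\le\frac{4}{\alpha\,\Gamma(\alpha/2)}\,\frac{C_d^{\alpha/2}}{\lambda_D^X}.\tag{1}$$

The prefactor equals $2/\Gamma(1+s)$. As in [12], the explicit form of the theorem follows by inserting Vogt's Brownian estimate [15],
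$$C_d\le\mathcal V_d=\frac d8+\frac{\sqrt d}4\sqrt{5\left(1+\tfrac14\log2\right)}+1 .$$
Vogt's estimate plays no part in the proof of (1).

### Previous results

Giorgi and Smits [9] proved an upper bound for $\lambda_D^X\|u_D^X\|_\infty$ that grows superexponentially in $d$. Biswas and Lőrinczi [1] gave non-explicit bounds for a wider class of processes in bounded convex domains. Non-explicit bounds are also known for general domains [4, 7, 11]. Theorem 1 has the correct order $d^{\alpha/2}$. To my knowledge it is the best explicit bound for convex domains when $\alpha<2$, and the proof in [12] is the only one available.

That proof introduces a third process, subordinate killed Brownian motion, and computes its mean lifetime from a Green function formula justified by intrinsic ultracontractivity. It rebuilds $X$ by repeatedly resurrecting this process. This requires two interlaced sequences of stopping times, an auxiliary filtration, and a geometric bound on the number of resurrections. The proof then invokes the eigenvalue comparison of Chen and Song [3] and the lower bound of [9]. Unbounded domains are handled by exhaustion.

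### What is new

The new ingredient is an explicit supersolution with a jump at $\partial D$. It is verified by one Brownian inequality and one beta integral. The third process, its potential theory, the resurrection construction and the exhaustion are no longer needed. No result of [3], [9] or [12] is used.

Two observations are shared with the earlier proof:

- Brownian motion started on the boundary of a convex domain lies in the domain at a given time with probability at most $1/2$. This is used in [3, 12]; see also [14].
- The moment $\mathbb E_x[\tau^s]$, bounded by Jensen's inequality, appears in [12, Lemma 3.1].

The two spectral inequalities in Step 4 below are well known (see [3, 4, 6]). Their short proofs are included.

Section 2 is the entire proof of Theorem 1. Section 3 gives two by-products that are not needed for it: an improved constant, and the corresponding proof of Panzo's theorem for subordinate Brownian motions.

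### Textbook facts used

Besides the Markov property and scaling, we use the standard descriptions of the generator and the killed semigroup of $X$.

**(A)** For $0<s<1$, let $\nu$ be the measure on $(0,\infty)$ with $\nu((r,\infty))=r^{-s}/\Gamma(1-s)$, and put
$$Lf=\int_0^\infty(f-P_tf)\,\nu(dt).$$
This is Bochner's formula for $(-\Delta)^s$, and $-L$ is the generator of $X$ [13, §§31–32]. If $f$ is smooth and bounded with bounded derivatives, then $f(X_t)+\int_0^tLf(X_r)\,dr$ is a martingale (Dynkin's formula).

**(B)** For $0<s\le1$, the killed semigroup $Q_t\varphi(x)=\mathbb E_x[\varphi(X_t);\,t<\sigma]$ is self-adjoint on $L^2(D)$, and its quadratic form equals $\mathcal E_s$ on $C_c^\infty(D)$ [8, §4.4].

## 2. Proof of Theorem 1

In Steps 1–3 we assume that $s<1$ and $m:=\|u_D^W\|_\infty<\infty$, and we prove
$$\|u_D^X\|_\infty\le\frac{2m^s}{\Gamma(1+s)}.\tag{2}$$

**Step 1. The barrier.** Define
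$$h(x)=\big(\mathbb E_x[\tau^s]+m^s\big)\mathbf 1_D(x).$$
By Jensen's inequality, $0\le h\le2m^s\mathbf 1_D$. If $z\in\partial D$, then $D$ lies in an open half-space whose boundary contains $z$. Hence $P_rh(z)\le m^s$ for all $r\ge0$.

Let $x\in D$ and $t>0$. The strong Markov property of $W$ at $\tau$ and the Markov property at $t$ give, respectively,
$$\begin{aligned}
\mathbb E_x[h(W_t);\,\tau\le t]&\le m^s\,\mathbb P_x(\tau\le t),\\
\mathbb E_x[h(W_t);\,\tau>t]&=m^s\,\mathbb P_x(\tau>t)+\mathbb E_x[(\tau-t)_+^s].
\end{aligned}$$
Subtracting their sum from $h(x)$ cancels the constant $m^s$:
$$h(x)-P_th(x)\ge\mathbb E_x\big[\tau^s-(\tau-t)_+^s\big]\ge0.\tag{3}$$

**Step 2. A beta integral.** For every $T\in(0,\infty)$, Tonelli's theorem gives
$$\int_0^\infty\big(T^s-(T-t)_+^s\big)\,\nu(dt)=\int_0^Ts(T-r)^{s-1}\frac{r^{-s}}{\Gamma(1-s)}\,dr=\Gamma(1+s).\tag{4}$$
The value does not depend on $T$. Since $0<\tau<\infty$ almost surely, integrating (3) against $\nu$ yields
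$$Lh\ge\Gamma(1+s)\quad\text{in }D.\tag{5}$$

**Step 3. Dynkin's formula.** We may assume $0\in D$. Fix $0<\theta<1$, and let $\eta$ be a smooth probability density with compact support in $(1-\theta)D$. Put
$$f(x)=\int h(x+y)\,\eta(y)\,dy .$$
Then $f$ is smooth with bounded derivatives, and $0\le f\le2m^s$. By convexity, $\theta D+(1-\theta)D=D$. As $P_t$ commutes with translations, (3), (5) and Tonelli's theorem give $Lf\ge\Gamma(1+s)$ in $\theta D$.

Let $\sigma_\theta$ be the exit time of $X$ from $\theta D$. By (A),
$$\Gamma(1+s)\,\mathbb E_x[\sigma_\theta\wedge t]\le f(x)-\mathbb E_xf(X_{\sigma_\theta\wedge t})\le2m^s.$$
Let $t\to\infty$ and take the supremum over $x$. By scaling, $\sup_x\mathbb E_x\sigma_\theta=\theta^{2s}\|u_D^X\|_\infty$, so letting $\theta\to1$ proves (2).

**Step 4. The spectrum.** Now let $0<s\le1$ and let $D$ be any convex domain. Take a real $\varphi\in C_c^\infty(D)$ with $\|\varphi\|_2=1$. By (B),
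$$e^{-t\mathcal E_s(\varphi)}\le\langle\varphi,Q_t\varphi\rangle\le\int_D\varphi(x)^2\,\mathbb P_x(\sigma>t)\,dx .$$
The first inequality is Jensen's inequality for the spectral measure of $\varphi$. The second follows from $\varphi(x)\varphi(y)\le\frac12(\varphi(x)^2+\varphi(y)^2)$ and the symmetry of $Q_t$. Integrating over $t>0$ gives $1/\mathcal E_s(\varphi)\le\|u_D^X\|_\infty$. This proves the lower bound in (1), including the case $\lambda_D^X=0$.

For the upper bound we may assume $\lambda_D^X>0$. We may also assume $s<1$, since the case $s=1$ follows from the definition of $C_d$. Jensen's inequality for the probability measure $|\hat\varphi|^2d\xi$ gives $\mathcal E_s(\varphi)\le\mathcal E_1(\varphi)^s$. Hence $0<\lambda_D^X\le(\lambda_D^W)^s$, and so
$$m^s\le\left(\frac{C_d}{\lambda_D^W}\right)^s\le\frac{C_d^s}{\lambda_D^X}.$$
Inserting this into (2) completes the proof. $\qquad\blacksquare$

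## 3. Two by-products

### 3.1. A constant that is sharp as $\alpha\to2$

The constant in (1) tends to $2C_d$ as $\alpha\to2$, whereas the best constant at $\alpha=2$ is $C_d$. Panzo [12, Remark 2.3] raised the question of a refinement that becomes sharp in this limit. It suffices to lower the jump of the barrier.

**Theorem 2.** *Let $0<s<1$ and*
$$a=\left(\frac{4^s\sin\pi s}{2\pi s}\right)^{1/2}.$$
*For every convex domain $D$,*
$$\|u_D^X\|_\infty\le\frac{\min\{2,(1+a)^2\}}{\Gamma(1+s)}\,\frac{C_d^s}{\lambda_D^X}.$$
*The coefficient of $1/\lambda_D^X$ tends to $C_d$ as $s\to1$.*

*Proof.* By Step 4, it suffices to prove (2) with $(1+a)^2$ in place of $2$. We may assume $a<1$ and, by scaling, $m=1$. Take
$$h(x)=\big(\mathbb E_x[\tau^s]+a\big)\mathbf 1_D(x),$$
so that $0\le h\le1+a$.

Fix $z\in\partial D$. Let $\ell$ be the signed distance to a supporting hyperplane at $z$, positive on $D$. For $y\in D$, the reflection principle gives $\mathbb P_y(\tau>r)\le\ell(y)/\sqrt{\pi r}$. By the Markov property at time $1/2$ and the normalization $m=1$,
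$$\mathbb E_y\tau\le\int_0^{1/2}\mathbb P_y(\tau>r)\,dr+\mathbb P_y(\tau>\tfrac12)\le\sqrt{8/\pi}\;\ell(y).$$
Therefore
$$h\le\Big(a+\min\big\{1,\sqrt{8/\pi}\,\ell_+\big\}^s\Big)\mathbf 1_{\{\ell>0\}}.$$

For $r>0$, under $\mathbb P_z$ the variable $\ell(W_r)$ is positive with probability $1/2$. Its conditional mean on that event is $2\sqrt{r/\pi}$. Put
$$k(t)=\min\{1,(4t)^{s/2}\},\qquad e(t)=\tfrac12\big(k(t)-a\big)_+ .$$
Since $32/\pi^2<4$, Jensen's inequality gives
$$P_rh(z)\le\tfrac12\big(a+k(t)\big)\le a+e(t)\qquad(0\le r\le t).$$
The computation in Step 1 now yields, for $x\in D$,
$$h(x)-P_th(x)+e(t)\ge\mathbb E_x\big[\tau^s-(\tau-t)_+^s\big]\ge0.\tag{6}$$

For $0<q<1$ we have $\nu(\{k>q\})=4^sq^{-2}/\Gamma(1-s)$. Using $\Gamma(1+s)\Gamma(1-s)=\pi s/\sin\pi s$, we obtain
$$\int e\,d\nu=\frac{4^s}{2\Gamma(1-s)}\int_a^1\frac{dq}{q^2}=\Gamma(1+s)\,(a-a^2).$$
By (4) and (6), $Lh\ge\Gamma(1+s)(1-a+a^2)$ in $D$. Step 3, with Tonelli's theorem applied to the left side of (6), gives
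$$\Gamma(1+s)\,\|u_D^X\|_\infty\le\frac{1+a}{1-a+a^2}=\frac{(1+a)^2}{1+a^3}\le(1+a)^2.\qquad\blacksquare$$

### 3.2. Subordinate Brownian motion

Let $Y$ be $W$ time-changed by an independent subordinator with Laplace exponent
$$\Phi(\lambda)=b\lambda+\int_0^\infty(1-e^{-\lambda t})\,\Pi(dt).$$
Assume that its potential measure has a nonincreasing density $v$, so that $\int_0^\infty e^{-\lambda t}v(t)\,dt=1/\Phi(\lambda)$. This holds for every unkilled special subordinator with drift or infinite Lévy measure [2, Theorem 5.1]. The renewal function $V(T)=\int_0^Tv$ is then concave, and $V(\infty)=\infty$.

**Theorem 3** (Panzo [12, Theorem 2.5]). *For every convex domain $D$, the torsion function of $Y$ satisfies*
$$\frac1{\Phi(\lambda_D^W)}\le\|u_D^Y\|_\infty\le2V\big(\|u_D^W\|_\infty\big).$$

*Proof.* Facts (A) and (B) hold for $Y$ with
$$Lf=-b\Delta f+\int(f-P_tf)\,\Pi(dt),\qquad \mathcal E(\varphi)=\int\Phi(|\xi|^2)|\hat\varphi|^2\,d\xi$$
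(see [5, 8, 13]). By Jensen's inequality, $\mathcal E(\varphi)\le\Phi(\mathcal E_1(\varphi))$. The lower bound then follows as in Step 4.

For the upper bound, assume $m=\|u_D^W\|_\infty<\infty$ and take $v$ left-continuous. The beta integral (4) is replaced by
$$b\,v(T)+\int_0^Tv(T-r)\,\Pi((r,\infty))\,dr=1\qquad(T>0).\tag{7}$$
Both sides have Laplace transform $1/\lambda$, so (7) holds almost everywhere. The convolution of two nonnegative, nonincreasing, locally integrable functions is continuous on $(0,\infty)$. Thus the left side is left-continuous, and (7) holds everywhere.

Take $h(x)=(\mathbb E_xV(\tau)+V(m))\mathbf 1_D(x)$. Step 1 gives
$$h(x)-P_th(x)\ge\mathbb E_x\big[V(\tau)-V((\tau-t)_+)\big]\ge0\qquad(x\in D).$$
Define $f$ as in Step 3. Apply Tonelli's theorem to the integral term of $Lf$, and Fatou's lemma to $-\Delta f=\lim_{t\downarrow0}(f-P_tf)/t$. Together with (7) at $T=\tau$, these give $Lf\ge1$ in $\theta D$. Dynkin's formula then gives $\|u_{\theta D}^Y\|_\infty\le2V(m)$.

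Replacing $D$ by $\theta^{-1}D$ and using Brownian scaling, we get $\|u_D^Y\|_\infty\le2V(\theta^{-2}m)$. Now let $\theta\to1$. $\qquad\blacksquare$

## References

1. A. Biswas and J. Lőrinczi, *Universal constraints on the location of extrema of eigenfunctions of non-local Schrödinger operators*, J. Differential Equations 267 (2019); arXiv:1710.11596.
2. K. Bogdan, T. Byczkowski, T. Kulczycki, M. Ryznar, R. Song and Z. Vondraček, *Potential Analysis of Stable Processes and its Extensions*, Lecture Notes in Math. 1980, Springer, 2009.
3. Z.-Q. Chen and R. Song, *Two-sided eigenvalue estimates for subordinate processes in domains*, J. Funct. Anal. 226 (2005), 90–113.
4. A. Chen and Z. Yu, *Spectral bounds and heat kernel upper estimates for Dirichlet forms*, arXiv:2509.01115.
5. D. Applebaum, *Lévy Processes and Stochastic Calculus*, 2nd ed., Cambridge University Press, 2009.
6. R. L. Frank, *Eigenvalue bounds for the fractional Laplacian: a review*, arXiv:1603.09736.
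7. G. Franzina, *Non-local torsion functions and embeddings*, arXiv:1801.07469.
8. M. Fukushima, Y. Oshima and M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed., De Gruyter, 2011.
9. T. Giorgi and R. G. Smits, *Principal eigenvalue estimates via the supremum of torsion*, Indiana Univ. Math. J. 59 (2010), 987–1011.
10. M. Kwaśnicki, P. Mariano, H. Panzo and J. Wang, *Large time behavior of Lévy processes and their nonlocal Schrödinger semigroups*, arXiv:2610.05698.
11. P. Mariano and J. Wang, *Survival probability for jump processes in unbounded domains on metric measure spaces*, arXiv:2508.21158.
12. H. Panzo, *Spectral upper bound for the torsion function of symmetric stable processes*, Proc. Amer. Math. Soc. 150 (2022); arXiv:2001.04972.
13. K. Sato, *Lévy Processes and Infinitely Divisible Distributions*, Cambridge University Press, 1999.
14. R. Song and Z. Vondraček, *Potential theory of subordinate killed Brownian motion in a domain*, Probab. Theory Related Fields 125 (2003), 578–592.
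15. H. Vogt, *$L_\infty$-estimates for the torsion function and $L_\infty$-growth of semigroups satisfying Gaussian bounds*, Potential Anal. 51 (2019), 37–47.
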